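\documentclass[preprint,nofootinbib,aps,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}

\begin{document}

\title{Sharp Limits on the Doublet Left-Right Symmetric Model\\
from the Higgs Mass and Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically, at tree level, which patterns of electroweak symmetry breaking are possible in the doublet left-right symmetric model (DLRSM). A pattern is specified by the ratios of vacuum expectation values $r=\kappa_2/\kappa_1$ and $w=v_L/\kappa_1$. The existing limits are $w<6.7$ from the Higgs mass, for a restricted set of quartic couplings, and $r<0.8$, $w<3.5$ from the Yukawa couplings. We derive an inequality for the Higgs mass which holds for the general CP-conserving potential and needs no expansion in $v/v_R$. Together with boundedness from below and $s$-wave unitarity of scalar scattering, it gives $w<3.06$. Including quark scattering, we obtain $w<2.17$ and $r<0.64$, and the boundary of the allowed region in closed form. This region is optimal. For each interior point we construct a potential which has that point as a global minimum, respects unitarity and the limit from meson mixing, and contains a standard-model-like Higgs boson of mass $125$\,GeV. At $v_R=20$\,TeV the construction reaches the boundary to within $1\%$ in $1+r^2+w^2$. We also find the combination of parameters which is constrained by meson mixing. Neither this constraint nor the bottom Yukawa coupling requires $w\sim\mathcal O(1)$.
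\end{abstract}

\maketitle

\section{Introduction}

In theories with the gauge group $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, parity is broken spontaneously~\cite{LR}. The doublet left-right symmetric model (DLRSM)~\cite{Senjanovic} achieves this with two scalar doublets $\chi_{L,R}$, and gives masses to the fermions through a bidoublet $\Phi$. The vacuum expectation value (\textit{vev}) $v_R$ of $\chi_R$ sets the scale of the new particles. The electroweak scale is shared between the \textit{vev}s $\kappa_{1,2}$ of $\Phi$ and the \textit{vev} $v_L$ of $\chi_L$. Since $\chi_L$ is a doublet, the $\rho$ parameter does not force $v_L$ to be small. One would therefore like to know which values of $r=\kappa_2/\kappa_1$ and $w=v_L/\kappa_1$ the model permits.

Ref.~\cite{Bernard} computed the scalar spectrum as an expansion in $1/v_R$, and showed that a sizeable $w$ is compatible with electroweak precision data. Karmakar, More, Pradhan and Uma Sankar~\cite{KMPU} then confronted the model with Higgs data. With several quartic couplings set equal, they found that the Higgs mass requires $w\lesssim 2.93+4.35\,r-0.48\,r^2$, with an overall limit $w<6.7$. Requiring the Yukawa couplings to be below $\sqrt{4\pi}$ gave $r<0.8$ and $w<3.5$. Their random scans also indicated that the $hb\bar b$ coupling and flavour changing neutral interactions (FCNI) prefer $w\sim\mathcal O(1)$. These limits were subsequently used in a study of gravitational waves from the model~\cite{KR}. To our knowledge they have not been improved, and it has not been established which of the points inside them can be realised.

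In this work we find the allowed region itself. It is given by eq.~\eqref{eq:region} and is contained in
\begin{equation}
w<2.17,\qquad r<0.64 .
\end{equation}
No relation among the ten quartic couplings is assumed. We also show that the interior of the region is filled by explicit viable models, so the constraints considered here cannot give a stronger limit.

Several of our tools are known. Partial-wave unitarity was applied to scalar and Yukawa couplings in refs.~\cite{LQT,CFH}, and general Yukawa interactions were treated in ref.~\cite{Allwicher}. The scalar unitarity conditions for a bidoublet and two doublets were obtained in ref.~\cite{FJL}, and for a restricted potential in ref.~\cite{Deka}. The conditions for the bidoublet potential to be bounded from below are in refs.~\cite{Chauhan,Kannike}. Bounding the lightest scalar mass by probing the potential along the \textit{vev} goes back to ref.~\cite{LW}, and writing a potential as a sum of squares is familiar from two-doublet models~\cite{HHG}. What we add is a choice of probing direction which removes all couplings of $\chi_{L,R}$ from the mass bound, the exact optimisation of that bound, the quark scattering limit on $r$ and $w$, a closed formula for the FCNI scale, and the construction which proves optimality.

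Sec.~\ref{sec:model} fixes the notation and derives the Higgs mass inequality. The theoretical constraints are stated in sec.~\ref{sec:theory}. In sec.~\ref{sec:param} we give the extremal quartic couplings and a family of potentials built from them. The limits on $r$ and $w$ and their optimality are presented in sec.~\ref{sec:data}, and we conclude in sec.~\ref{sec:summary}. The longer derivations are in the appendices.

\section{The Model and Notations}
\label{sec:model}

\subsection{The scalar potential}

Under $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ the scalars transform as $\Phi\sim(2,2,0)$, $\chi_L\sim(2,1,1)$ and $\chi_R\sim(1,2,1)$. As in ref.~\cite{KMPU}, all couplings and \textit{vev}s are real, and
\begin{equation}
\langle\Phi\rangle=\frac1{\sqrt2}\begin{pmatrix}\kappa_1&0\\0&\kappa_2\end{pmatrix},\qquad
\langle\chi_{L,R}\rangle=\frac1{\sqrt2}\begin{pmatrix}0\\v_{L,R}\end{pmatrix},
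\label{eq:vev}
\end{equation}
with $0\le r<1$ and $0\le v_L<v_R$. We write
\begin{equation}
k^2=1+r^2+w^2,\qquad \kappa_+^2=\kappa_1^2+\kappa_2^2,\qquad v^2=\kappa_+^2+v_L^2=k^2\kappa_1^2 .
\end{equation}
Numerical values refer to $v=246$\,GeV, $m_h=125.38$\,GeV, $m_t=173$\,GeV and $m_b=4.2$\,GeV. Thus $\lambda_h\equiv m_h^2/2v^2=0.1299$.

Let $\tilde\Phi=\sigma_2\Phi^*\sigma_2$, $T=\Tr(\Phi^\dagger\Phi)$, $D=\Tr(\tilde\Phi^\dagger\Phi)=2\det\Phi$, $N_{L,R}=\chi_{L,R}^\dagger\chi_{L,R}$ and $N=N_L+N_R$. The general parity-symmetric, CP-conserving potential is
\begin{align}
V={}&-\mu_1^2T-2\mu_2^2\,\re D-\mu_3^2N+\big[\chi_L^\dagger(\mu_4\Phi+\mu_5\tilde\Phi)\chi_R+{\rm h.c.}\big]\nonumber\\
&+V_\Phi+\rho_1N^2+2\rho_{12}N_LN_R+(\alpha_1T+\alpha_2\,\re D)N\nonumber\\
&+\alpha_3\big(|\Phi^\dagger\chi_L|^2+|\Phi\chi_R|^2\big)+\alpha_4\big(|\tilde\Phi^\dagger\chi_L|^2+|\tilde\Phi\chi_R|^2\big),\nonumber\\
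V_\Phi={}&\lambda_1T^2+2\lambda_2\,\re(D^2)+\lambda_3|D|^2+2\lambda_4T\,\re D .
\label{eq:V}
\end{align}
Here $\rho_{12}=\rho_2/2-\rho_1$, and $\alpha_2$ is normalised as in refs.~\cite{Bernard,KR}. We also use $\alpha_{34}=\alpha_3-\alpha_4$ and $\lambda_{23}=2\lambda_2+\lambda_3$.

It helps to regard $\Phi$ as two real vectors of $SO(4)\simeq SU(2)_L\times SU(2)_R$. With $e_\mu=(1,i\sigma_1,i\sigma_2,i\sigma_3)$,
\begin{equation}
\Phi=\tfrac12(\va+i\vb)_\mu e_\mu,\qquad \tilde\Phi=\tfrac12(\va-i\vb)_\mu e_\mu .
\label{eq:ab}
\end{equation}
Then $T=(\va^2+\vb^2)/2$ and $D=(\va^2-\vb^2)/2+i\,\va\cdot\vb$, so that
\begin{gather}
V_\Phi=\tfrac14c_a(\va^2)^2+\tfrac14c_b(\vb^2)^2+\tfrac12c\,\va^2\vb^2+d\,(\va\cdot\vb)^2,\label{eq:Vab}\\
c_{a,b}=\lambda_1+\lambda_{23}\pm2\lambda_4,\qquad c=\lambda_1-\lambda_{23},\qquad d=\lambda_3-2\lambda_2 .\nonumber
\end{gather}
The map from $\lambda_{1,2,3,4}$ to $(c_a,c_b,c,d)$ is invertible. In the vacuum $\va$ and $\vb$ are orthogonal, with squared lengths
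\begin{equation}
\bar a^2=\kappa_1^2\,\omega_+,\qquad \bar b^2=\kappa_1^2\,\omega_-,\qquad \omega_\pm=\tfrac12(1\pm r)^2 .
\end{equation}
The Higgs mass will be bounded in terms of
\begin{equation}
\Lambda\equiv4V_\Phi(\langle\Phi\rangle)=\kappa_1^4\,\big(c_a\omega_+^2+c_b\omega_-^2+2c\,\omega_+\omega_-\big).
\label{eq:Lambda}
\end{equation}

\subsection{CP-even neutral scalars}
\label{sec:cpeven}

We obtain the canonically normalised CP-even fields $z=(z_1,z_2,z_L,z_R)$ by promoting $(\kappa_1,\kappa_2,v_L,v_R)$ in eq.~\eqref{eq:vev} to variables. The potential depends on $z_{L,R}$ only through $s=z_L^2+z_R^2$ and $p=z_Lz_R$:
\begin{equation}
V=-\frac{\mu_3^2}{2}s+\frac{\rho_1}{4}s^2+\Big[Q_1+s\,Q_2+\frac{p}{\sqrt2}(\mu_5z_1+\mu_4z_2)+\frac{\rho_{12}}2p^2\Big]+V_\Phi ,
\label{eq:Vneutral}
\end{equation}
where $Q_{1,2}$ are quadratic forms in $(z_1,z_2)$. At fixed $s$, the bracket is homogeneous of degree two in $(z_1,z_2,p)$. We therefore consider the curve
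\begin{equation}
z_{1,2}=t\,\kappa_{1,2},\qquad p=t\,v_Lv_R,\qquad s=v_L^2+v_R^2 ,
\label{eq:curve}
\end{equation}
which passes through the vacuum at $t=1$. It is smooth there because $v_R\ne v_L$, and its tangent is
\begin{equation}
u=\Big(\kappa_1,\ \kappa_2,\ \frac{v_Lv_R^2}{v_R^2-v_L^2},\ -\frac{v_L^2v_R}{v_R^2-v_L^2}\Big),\qquad |u|^2\ge v^2 .
\label{eq:u}
\end{equation}
Along this curve $V={\rm const}+Bt^2+\Lambda t^4/4$ for some $B$. Stationarity at $t=1$ gives $B=-\Lambda/2$, and hence $d^2V/dt^2=2\Lambda$ at that point. The gradient of $V$ vanishes in the vacuum, so the CP-even mass matrix $M^2$ obeys
\begin{equation}
u^TM^2u=2\Lambda .
\label{eq:sumrule}
\end{equation}
Its smallest eigenvalue is at most $2\Lambda/|u|^2$. Identifying the lightest state with the observed Higgs boson, as in ref.~\cite{KMPU}, we get
\begin{equation}
m_h^2\,v^2\le2\Lambda .
\label{eq:mhbound}
\end{equation}

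This inequality is exact at tree level. It holds for all values of $\mu_{4,5}$, $\alpha_i$, $\rho_i$ and $v_R$, including those for which near degeneracies invalidate the perturbative formula for $m_h$ in refs.~\cite{Bernard,KMPU}. The small last component of $u$ is essential. Without it the right-hand side would contain a term $\rho_1v_L^4$, and there would be no limit on $w$.

We denote the unit eigenvector of the Higgs boson by $h=(h_1,h_2,h_L,h_R)$. Up to gauge boson mixing of order $v^2/v_R^2$, its couplings to $W$ and $Z$ relative to the standard model (SM) are
\begin{equation}
\kappa_W=\kappa_Z=(h_1+rh_2+wh_L)/k .
\label{eq:kV}
\end{equation}

\subsection{The fermion sector}

The quark Yukawa interaction is $-\bar Q_L(y\Phi+\tilde y\tilde\Phi)Q_R+{\rm h.c.}$ In terms of the mass matrices $M_U=(\kappa_1y+\kappa_2\tilde y)/\sqrt2$ and $M_D=(\kappa_2y+\kappa_1\tilde y)/\sqrt2$,
\begin{equation}
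y\Phi+\tilde y\tilde\Phi=\frac{\sqrt2}{\theta_0}\big(M_U\Theta+M_D\tilde\Theta\big),\qquad
\Theta=\Phi-r\tilde\Phi,\qquad \theta_0=\kappa_1(1-r^2).
\label{eq:Theta}
\end{equation}
In the CP-even directions $\Theta={\rm diag}(\theta_1,\theta_2)/\sqrt2$, where $\theta_1(z)=z_1-rz_2$ and $\theta_2(z)=z_2-rz_1$. The vacuum has $\theta_1=\theta_0$ and $\theta_2=0$.

Except when discussing FCNI, we follow ref.~\cite{KMPU} in keeping only the third generation of quarks and setting $V_{tb}=1$. Then
\begin{equation}
y=\frac{\sqrt2\,k\,(m_t-rm_b)}{v(1-r^2)},\qquad \tilde y=\frac{\sqrt2\,k\,(m_b-rm_t)}{v(1-r^2)},
\label{eq:yuk}
\end{equation}
and the Higgs coupling multipliers are
\begin{equation}
\kappa_t=\frac v{\theta_0}\Big[\theta_1(h)+\frac{m_b}{m_t}\theta_2(h)\Big],\qquad
\kappa_b=\frac v{\theta_0}\Big[\theta_1(h)+\frac{m_t}{m_b}\theta_2(h)\Big].
\label{eq:kf}
\end{equation}

\section{Theoretical constraints}
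\label{sec:theory}

We apply a single perturbativity criterion to the quartic and Yukawa couplings. Every eigenvalue of the tree-level $J=0$ partial-wave matrix $a_0$ for $2\to2$ scattering must satisfy
\begin{equation}
16\pi|a_0|\le U .
\label{eq:unit}
\end{equation}
As usual, the matrix is evaluated at energies far above all masses, and gauge couplings are neglected. The standard condition $|\re a_0|\le1/2$ is $U=8\pi$, which we use unless stated otherwise. Longitudinal gauge bosons are included through the Goldstone fields. In this limit the two-scalar and two-fermion states with $J=0$ do not mix~\cite{Allwicher}.

\subsection{Perturbative unitarity of scalar scattering}

The scalar scattering matrix is block-diagonalised in Appendix~\ref{app:scatter}. Between the two normalised gauge singlets $\va\va$ and $\vb\vb$, the matrix $-16\pi a_0$ is
\begin{equation}
\begin{pmatrix}6c_a&4c+2d\\4c+2d&6c_b\end{pmatrix}.
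\label{eq:block}
\end{equation}
The largest eigenvalue of a principal submatrix of a symmetric matrix cannot exceed that of the full matrix. Hence, whatever the values of $\alpha_i$ and $\rho_i$,
\begin{equation}
6c_a\le U,\qquad 6c_b\le U,\qquad 4c+2d\le\sqrt{(U-6c_a)(U-6c_b)} .
\label{eq:unitc}
\end{equation}

\subsection{Perturbative unitarity of quark scattering}

We show in Appendix~\ref{app:scatter} that, for the two-quark states, eq.~\eqref{eq:unit} is equivalent to
\begin{equation}
3(y^2+\tilde y^2)+4|y\tilde y|\le U .
\label{eq:unity}
\end{equation}
By eq.~\eqref{eq:yuk}, this is
\begin{equation}
k^2\le K_Y(r)\equiv\frac{Uv^2}{2m_t^2}\,
\frac{(1-r^2)^2}{3(1-\epsilon r)^2+3(r-\epsilon)^2+4(1-\epsilon r)|r-\epsilon|},\qquad \epsilon=\frac{m_b}{m_t}.
\label{eq:KY}
\end{equation}
The prefactor equals $25.41$. If $M_U$ and $M_D$ have opposite signs, neither $|y|$ nor $|\tilde y|$ is smaller than in eq.~\eqref{eq:yuk}, so the bound still holds.

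\subsection{Boundedness from below}

Setting $\chi_{L,R}=0$ and scaling $\Phi$ shows that $V$ can be bounded from below only if $V_\Phi\ge0$. Taking $\va$ parallel to $\vb$ in eq.~\eqref{eq:Vab} then gives
\begin{equation}
c_a\ge0,\qquad c_b\ge0,\qquad c+2d\ge-\sqrt{c_ac_b}\,.
\label{eq:bfb}
\end{equation}
These are among the conditions of refs.~\cite{Chauhan,Kannike}, and they are the only ones needed for our upper limits. For the potentials constructed below we prove $V\ge0$ directly.

\section{A convenient choice of the quartic couplings}
\label{sec:param}

\subsection{The extremal bidoublet couplings}

By eq.~\eqref{eq:mhbound}, we need the largest $\Lambda$ compatible with eqs.~\eqref{eq:unitc} and~\eqref{eq:bfb}. The maximisation is carried out in Appendix~\ref{app:max}. The result is
\begin{equation}
\Lambda\le\frac U6\,\kappa_1^4\,G(r)^2,
\label{eq:Lmax}
\end{equation}
where $G>0$ and
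\begin{equation}
G(r)^2=\begin{cases}
(1-r^2)^2, & 0\le r\le r_1,\\[2pt]
\frac19\big[11(1+6r^2+r^4)-8\sqrt{10}\;r(1+r^2)\big], & r_1\le r\le r_2,\\[2pt]
\frac23(1+4r^2+r^4), & r_2\le r<1 .
\end{cases}
\label{eq:G}
\end{equation}
The branches meet at $r_1=\sqrt{10}-3\simeq0.162$ and at $r_2\simeq0.490$, which is defined by $(1+r_2)^2/(1-r_2)^2=(13+4\sqrt{10})/3$. The function $G$ obeys
\begin{equation}
\tfrac9{11}(1+r^2)^2\le G(r)^2\le(1+r^2)^2 .
\label{eq:Grange}
\end{equation}
For each $r$, equality in eq.~\eqref{eq:Lmax} is reached by the couplings in eq.~\eqref{eq:ext}. We call the corresponding quartic potential $V_\Phi^{\rm ext}$. It is non-negative and satisfies eq.~\eqref{eq:unit} in all $\Phi\Phi$ channels.

\subsection{A family of potentials with a prescribed vacuum}
\label{sec:family}

Given $r$, $w$ and $v_R$, consider
\begin{align}
V={}&\rho_1\Big(N-\frac{v_L^2+v_R^2}2\Big)^2+2\rho_{12}\big\|\chi_L\chi_R^\dagger-\gamma\tilde\Theta\big\|^2
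+\alpha\big(|\Theta^\dagger\chi_L|^2+|\Theta\chi_R|^2\big)+W,\nonumber\\
W={}&\tfrac14c_a(\va^2-\bar a^2)^2+\tfrac14c_b(\vb^2-\bar b^2)^2+\tfrac12c\,(\va^2-\bar a^2)(\vb^2-\bar b^2)+d\,(\va\cdot\vb)^2,
\label{eq:family}
\end{align}
where $\|X\|^2=\Tr(X^\dagger X)$ and $\gamma=v_Lv_R/(\sqrt2\,\theta_0)$. Each of the four terms of $V$ vanishes, together with its gradient, at the point~\eqref{eq:vev}. Expanding them gives eq.~\eqref{eq:V} up to a constant, with
\begin{equation}
\mu_5=-2\rho_{12}\gamma,\qquad \mu_4=-r\mu_5,\qquad (\alpha_1,\alpha_2,\alpha_3,\alpha_4)=\alpha\,(0,-r,1,r^2).
\label{eq:familypar}
\end{equation}
We take $\rho_1=0.3$ and distinguish two cases:
\begin{align}
\text{(i)}\quad w\le1:&\qquad \rho_{12}=0.6,\qquad \alpha=\frac{1.2\,(1+r^2)}{(1-r^2)^2},\qquad V_\Phi=\lambda_1T^2;\nonumber\\
\text{(ii)}\quad w>1:&\qquad \rho_{12}=0.6\,\frac{k^2}{w^2},\qquad \alpha=0,\qquad V_\Phi=\eta\,V_\Phi^{\rm ext}.
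\label{eq:cases}
\end{align}
The one remaining parameter, $\lambda_1$ or $\eta$, will be fixed by the Higgs mass.

\section{Constraints from the Higgs mass and couplings}
\label{sec:data}

\subsection{The upper limit on $v_L$ from the Higgs mass}

Eqs.~\eqref{eq:mhbound} and~\eqref{eq:Lmax}, with $v=k\kappa_1$, give
\begin{equation}
k^2\le K_h(r)\equiv\sqrt{\frac U{6\lambda_h}}\;G(r)=5.679\,G(r).
\label{eq:Kh}
\end{equation}
By eq.~\eqref{eq:Grange}, this implies $v^2/\kappa_+^2<5.68$ and $w^2\le4.679\,(1+r^2)$. Thus, without any input from the Yukawa sector,
\begin{equation}
\kappa_+>103\ {\rm GeV},\qquad v_L<224\ {\rm GeV},\qquad w<3.06 .
\end{equation}
The corresponding limit of ref.~\cite{KMPU} is $w<6.7$. It was derived for $\lambda_1=\lambda_3=\lambda_4$ and $\alpha_1=\alpha_2=\alpha_4$, at leading order in $v/v_R$.

Eq.~\eqref{eq:Kh} changes little if some other scalar is lighter than $125$\,GeV. Since $M^2$ is positive semidefinite, eq.~\eqref{eq:sumrule} gives $m_h^2(u\cdot h)^2\le2\Lambda$ for any ordering of the masses. Eqs.~\eqref{eq:u} and~\eqref{eq:kV} give $u\cdot h=v\,[\kappa_Z+\mathcal O(v/v_R)]$. To this accuracy $K_h$ is replaced by $K_h/|\kappa_Z|$, and $|\kappa_Z|$ is measured to be close to one.

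\subsection{The scale of flavour changing neutral interactions}
\label{sec:fcni}

In refs.~\cite{KMPU,KR} the meson mixing constraint is imposed as $m_{H_1}>15$\,TeV, where $H_1$ belongs to the lighter of the two heavy doublets. This number comes from an analysis of the triplet model~\cite{Zhang}, in which the bidoublet carries the whole electroweak \textit{vev} and $r$ is small. For general $r$ and $w$, two heavy doublets are exchanged and their couplings are different. We now compute their combined effect at leading order in $v/v_R$, assuming that both are heavy.

Let $\varphi_1$ and $\varphi_2$ be the second columns of $\tilde\Phi$ and $\Phi$. They have the same electroweak charges as $\chi_L$. With $\chi_R$ at its \textit{vev} and $\mu_3^2=\rho_1v_R^2$, the mass terms of the three doublets are
\begin{equation}
\rho_{12}v_R^2\Big|\chi_L+\frac{\mu_5\varphi_1+\mu_4\varphi_2}{\sqrt2\,\rho_{12}v_R}\Big|^2+R_{ij}\,\varphi_i^\dagger\varphi_j .
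\end{equation}
The matrix $R$ is real and symmetric. The parameters $\mu_{1,2}^2$ and $\alpha_{1,2}$ drop out of the difference of its diagonal entries,
\begin{equation}
R_{22}-R_{11}=\frac{\alpha_{34}}2v_R^2+\frac{\mu_5^2-\mu_4^2}{2\rho_{12}} .
\end{equation}
At this order the minimisation conditions say that $(\varphi_1,\varphi_2,\chi_L)\propto(1,r,w)$ is a null vector of the mass matrix. Hence
\begin{equation}
\mu_5+r\mu_4=-\sqrt2\,w\rho_{12}v_R,\qquad
R_{ij}\varphi_i^\dagger\varphi_j=n\,|\varphi_2-r\varphi_1|^2,\qquad n=\frac{R_{22}-R_{11}}{1-r^2}.
\end{equation}

By eq.~\eqref{eq:Theta}, the only neutral field with flavour changing couplings is the neutral component of this same combination $\varphi_2-r\varphi_1$. It couples to down-type quarks through $\sqrt2M_U/\theta_0$, and to up-type quarks through $\sqrt2M_D/\theta_0$. Integrating it out at zero momentum gives $\Delta F=2$ operators with the usual flavour structure and the coefficient
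\begin{equation}
\frac{2}{\theta_0^2\,n}\equiv\frac2{v^2M_F^2}.
\end{equation}
Using $(1-r^2)(\mu_5^2-\mu_4^2)=(\mu_5+r\mu_4)^2-(\mu_4+r\mu_5)^2$, we find
\begin{equation}
M_F^2=\frac{\tfrac12(1-r^2)\,\alpha_{34}+w^2\rho_{12}}{1+r^2+w^2}\;v_R^2-\frac{(\mu_4+r\mu_5)^2}{2\rho_{12}\,(1+r^2+w^2)} .
\label{eq:MF}
\end{equation}
This sums the exchanges of the individual mass eigenstates, whose couplings are given in ref.~\cite{Bernard}. For $r=w=\mu_4=0$, $M_F$ is the mass of the heavy bidoublet scalar. The limit taken from ref.~\cite{Zhang} therefore reads $M_F>15$\,TeV in the DLRSM.

Eq.~\eqref{eq:MF} gives $M_F^2\le\max(\alpha_{34}/2,\rho_{12})\,v_R^2$ for every $w$. A large $w$ thus brings no parametric suppression of FCNI. It only shifts the weight from $\alpha_{34}$ to $\rho_{12}$. A cut on $m_{H_1}$ behaves differently. For $r=\mu_4=0$ the heavy doublets have masses $kM_F$ and $k\sqrt{\rho_{12}}\,v_R$, so that cut becomes easier to pass as $w$ grows. For example, $w=2$, $\rho_{12}=0.15$, $\alpha_{34}\to0$ and $v_R=20$\,TeV give $m_{H_1}=15.5$\,TeV but $M_F=6.9$\,TeV.

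For the potentials of sec.~\ref{sec:family} the last term of eq.~\eqref{eq:MF} vanishes. In both cases of eq.~\eqref{eq:cases} we get $M_F^2=0.6\,v_R^2$, which is $M_F=15.5$\,TeV at $v_R=20$\,TeV.

\subsection{The allowed region in the $r$-$w$ plane}
\label{sec:region}

Our main result has two parts.

\emph{Necessity.} Suppose that the potential~\eqref{eq:V} is bounded from below, that eq.~\eqref{eq:vev} is a local minimum whose lightest CP-even scalar has mass $m_h$, and that eq.~\eqref{eq:unit} holds. Then, by eqs.~\eqref{eq:KY} and~\eqref{eq:Kh},
\begin{equation}
\boxed{\,1+r^2+w^2\le\min\{K_h(r),\,K_Y(r)\}\,}
\label{eq:region}
\end{equation}

\emph{Sufficiency.} Let $U=8\pi$, $v_R\ge20$\,TeV and
\begin{equation}
1+r^2+w^2\le\min\{0.99\,K_h(r),\,K_Y(r)\}.
\label{eq:inner}
\end{equation}
Then $\lambda_1$ or $\eta$ in eq.~\eqref{eq:cases} can be chosen such that
\begin{enumerate}
\item all scalar and quark channels satisfy eq.~\eqref{eq:unit},
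\item $V\ge0$ for all field values, so that eq.~\eqref{eq:vev} is a global minimum,
\item the lightest CP-even scalar has mass $m_h$,
\item the other CP-even masses and $M_F$ all exceed $15$\,TeV,
\item $|\kappa_t-1|<0.005$ and $|\kappa_b-1|<0.03$, while $\kappa_W$, $\kappa_Z$ and the self-coupling multiplier $\kappa_h$ equal $1+\mathcal O(v^2/v_R^2)$.
\end{enumerate}
For large enough $v_R$, the factor $0.99$ can be replaced by any number below one. The proof is given in Appendix~\ref{app:family}. The deviations in item 5 are much smaller than the experimental errors used in ref.~\cite{KMPU}. Item 4 covers both forms of the FCNI constraint. Since all heavy masses grow with $v_R$, stronger limits from meson mixing or from $W_R$ searches would not change the region.

We now extract the overall limits from eq.~\eqref{eq:region}. For $r\le0.3$ we have $G\le1$. This is clear on the first branch, and on the second $G^2$ is convex, with $G(r_1)^2=0.948$ and $G(0.3)^2=0.973$. Hence $w^2\le4.679$ in this range. For $r\ge\epsilon$ the numerator in eq.~\eqref{eq:KY} decreases and the denominator increases. Since $K_Y(0.3)=4.92$, we have $w^2<3.9$ for $r\ge0.3$. Since $K_Y(0.64)=1.37<1+0.64^2$, there is no solution for $r\ge0.64$. Therefore
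\begin{equation}
w<2.17,\qquad r<0.64 .
\label{eq:final}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{l|ccccccccc}
$r$ & 0 & 0.1 & 0.2 & 0.3 & 0.4 & 0.5 & 0.6 & 0.7 & 0.8\\ \hline
Higgs mass, ref.~\cite{KMPU} & 2.93 & 3.36 & 3.78 & 4.20 & 4.60 & 4.99 & 5.37 & 5.75 & 6.11\\
Higgs mass, eq.~\eqref{eq:Kh} & \textbf{2.16} & \textbf{2.15} & \textbf{2.11} & 2.12 & 2.20 & 2.33 & 2.46 & 2.61 & 2.76\\ \hline
Yukawa, ref.~\cite{KMPU} & 3.42 & 3.39 & 3.28 & 3.10 & 2.83 & 2.46 & 2.00 & 1.39 & 0.27\\
Yukawa, eq.~\eqref{eq:KY} & 2.68 & 2.55 & 2.28 & \textbf{1.96} & \textbf{1.59} & \textbf{1.16} & \textbf{0.57} & -- & --\\ \hline
\end{tabular}
\caption{Upper limits on $w$. Bold entries lie on the boundary of the allowed region, and a dash means that no $w$ is allowed. The first row is the fit given in ref.~\cite{KMPU}. The third is its condition $y<\sqrt{4\pi}$, evaluated with our inputs.}
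\label{tab:limits}
\end{table}

Table~\ref{tab:limits} compares eq.~\eqref{eq:region} with the earlier limits. The numerical gain comes from bounding the eigenvalues of the coupled-channel matrices, whereas the earlier limits bound the couplings one at a time. It survives a looser unitarity criterion. With $|a_0|\le1$, the convention of ref.~\cite{Bernard}, we have $U=16\pi$ and eq.~\eqref{eq:region} gives $w<2.7$ and $r<0.74$.

\subsection{Alignment at small and large $w$}

In the scans of ref.~\cite{KMPU}, allowed points with $r,w\ll1$ were rare, and occurred for $\rho_1\gtrsim1$ and $\rho_2>4$. The data do not require such large couplings. For $r,w\to0$, case (i) of eq.~\eqref{eq:cases} becomes
\begin{equation}
\lambda_1\simeq0.13,\qquad \alpha_3=1.2,\qquad \rho_1=0.3,\qquad \rho_2=1.8,
\end{equation}
with all other quartic couplings tending to zero. This satisfies all the constraints above at $v_R=20$\,TeV. The density of points in a scan depends on the sampling, but neither $\kappa_b$ nor FCNI excludes any interior point of the region~\eqref{eq:region}.

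The Higgs self-coupling does not restrict the region either, in agreement with the general expectation from decoupling~\cite{GH}. Ref.~\cite{KMPU} anticipated that a limit $\kappa_h<2$ would exclude $w>1$. However, the expression for the $h^3$ vertex used there has no terms containing $h_R$. This component is of order $v/v_R$, but it multiplies vertices of order $v_R$. For instance, the term $\rho_1s^2/4$ in eq.~\eqref{eq:Vneutral} contributes
\begin{equation}
\rho_1\,(v_Lh_L+v_Rh_R)(h_L^2+h_R^2)
\end{equation}
to the coefficient of $h^3$. This vanishes for $h\propto u$, whereas the piece $\rho_1v_Lh_L^3$ alone is large when $w>1$. With all terms kept, our potentials have $\kappa_h=1+\mathcal O(v^2/v_R^2)$ up to the largest allowed $w$.

\section{Summary and Outlook}
\label{sec:summary}

We have determined the values of $r=\kappa_2/\kappa_1$ and $w=v_L/\kappa_1$ which are possible in the CP-conserving DLRSM at tree level. The Higgs mass obeys the exact inequality $m_h^2v^2\le8V_\Phi(\langle\Phi\rangle)$, which involves only the self-couplings of the bidoublet. Unitarity and boundedness from below limit these couplings, so the bidoublet must supply more than $17\%$ of $v^2$. Adding the unitarity of quark scattering gives the region~\eqref{eq:region}. The limits $w<3.5$ and $r<0.8$ of ref.~\cite{KMPU} become $w<2.17$ and $r<0.64$.

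Every interior point of this region is a global minimum of an explicit potential with an SM-like Higgs boson and sufficiently small FCNI. As long as $v_R$ is free, measurements of Higgs couplings which agree with the SM cannot shrink the region. For studies at fixed $v_R$, the meson mixing limit should be imposed on the scale $M_F$ of eq.~\eqref{eq:MF}, which can be less than half of $m_{H_1}$ within the allowed range of $w$.

Like the limits of ref.~\cite{KMPU}, ours use tree-level relations with inputs at the electroweak scale. They mark the edge of the perturbative regime, near which loop corrections are sizeable. If the model is matched to the SM at a scale of order $v_R$, the smaller running values of $\lambda_h$ and $m_t$ enter, and the region widens according to $K_h\propto\lambda_h^{-1/2}$ and $K_Y\propto m_t^{-2}$. Demanding perturbativity up to a scale well above $v_R$ would act in the opposite direction. We have not studied these effects, nor vacua with complex \textit{vev}s.

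\appendix

\section{The $J=0$ scattering matrices}
\label{app:scatter}

\noindent$(a)$ \emph{Scalars.} We rederive the known unitarity conditions~\cite{FJL,Deka} in the variables of eq.~\eqref{eq:Vab}. Two-particle states of the $16$ real fields $\phi_i$ are symmetric matrices $X$ with norm $\Tr X^2$. The operator $\mathcal M=-16\pi a_0$ acts as $(\mathcal MX)_{ij}=\frac12V_{ijkl}X_{kl}$, where $V_{ijkl}$ is the fourth derivative of the potential. A quartic term $\frac g4(\phi^TP\phi)(\phi^TP'\phi)$, with $P$ and $P'$ symmetric, contributes
\begin{equation}
\mathcal MX=\tfrac g2\big[P\,\Tr(P'X)+P'\,\Tr(PX)\big]+g\,(PXP'+P'XP).
\label{eq:rule}
\end{equation}
All quartic terms are sums of terms of this type. In particular, the $SU(2)$ Fierz identity turns the $\alpha_i$ terms into
\begin{equation}
\tfrac12(\alpha_a\va^2+\alpha_b\vb^2)N+\tfrac12\alpha_{34}\big[\Tr(\Phi^\dagger\sigma_i\Phi)\,\chi_L^\dagger\sigma_i\chi_L+\Tr(\Phi\sigma_i\Phi^\dagger)\,\chi_R^\dagger\sigma_i\chi_R\big],
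\end{equation}
where $\alpha_{a,b}=\bar\alpha\pm\alpha_2$ and $\bar\alpha=\alpha_1+(\alpha_3+\alpha_4)/2$. Eq.~\eqref{eq:rule} then gives the following blocks.
\begin{itemize}
\item The singlets $\va\va$, $\vb\vb$ and the parity-even $\chi\chi$ singlet mix through
\begin{equation}
\begin{pmatrix}6c_a&4c+2d&2\sqrt2\,\alpha_a\\4c+2d&6c_b&2\sqrt2\,\alpha_b\\2\sqrt2\,\alpha_a&2\sqrt2\,\alpha_b&6\rho_1+2\rho_2\end{pmatrix}.
\label{eq:singlet}
\end{equation}
The parity-odd $\chi\chi$ singlet has eigenvalue $6\rho_1-2\rho_2$, and the singlet $\va\cdot\vb$ has $2c+10d$.
\item The symmetric traceless $\va\va$ and $\vb\vb$ states give nine copies of the first matrix below. The antisymmetric $\va\vb$ states mix with $\chi_{L,R}^\dagger\sigma_i\chi_{L,R}$ and give six copies of the second:
\begin{equation}
\begin{pmatrix}2c_a&2d\\2d&2c_b\end{pmatrix},\qquad
\begin{pmatrix}2c-2d&\sqrt2\,\alpha_{34}\\\sqrt2\,\alpha_{34}&2\rho_1\end{pmatrix}.
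\label{eq:twoblocks}
\end{equation}
\item The nine symmetric traceless $\va\vb$ states have eigenvalue $2c+2d$. The remaining twelve $\chi_L\chi_L$ and $\chi_R\chi_R$ states have $2\rho_1$. The sixteen $\chi_L\chi_R$ states have $\rho_2$.
\item On the $64$ states $\Phi\chi$, $\mathcal M=\bar\alpha+\alpha_2Z+\frac12\alpha_{34}I$. Here $Z=\pm1$ on $\va\chi$ and $\vb\chi$, and the isospin product $I$ has eigenvalues $\pm1$ and $\pm3$. Since $I$ exchanges $\va$ and $\vb$, it anticommutes with $Z$. The eigenvalues are $\bar\alpha\pm(\alpha_2^2+\alpha_{34}^2/4)^{1/2}$ and $\bar\alpha\pm(\alpha_2^2+9\alpha_{34}^2/4)^{1/2}$.
\end{itemize}
This accounts for all $136$ states. For $\lambda_2=\lambda_4=\alpha_2=0$ it reproduces the fourteen conditions of ref.~\cite{Deka}.

\medskip
\noindent$(b)$ \emph{Quarks.} Write the Yukawa term as $-\phi_i\,\bar Q_LY_iQ_R+{\rm h.c.}$ By eq.~\eqref{eq:ab}, the matrices $Y_i$ are $\frac12(y+\tilde y)e_\mu$ and $\frac i2(y-\tilde y)e_\mu$, times the unit matrix in colour. The $J=0$ states consist of two fermions of equal helicity. Their amplitudes are independent of the angle~\cite{Allwicher}. Those which preserve the helicities come from $s$-channel exchange, and those which reverse them come from both the $s$-channel and the crossed channels.

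Label a $\bar Q_LQ_R$ state, combined with its conjugate, by a complex matrix $X$. Up to an overall sign and a phase convention, $16\pi a_0$ is the real-linear map
\begin{equation}
X\mapsto\sum_i\big[Y_i\,\Tr(Y_i^\dagger X)+Y_i\,\Tr(X^\dagger Y_i)+Y_iX^\dagger Y_i\big].
\end{equation}
For one real scalar with $Y$ equal to $y$ times the $N_c\times N_c$ unit matrix, this gives the eigenvalue $(2N_c+1)y^2$ of ref.~\cite{Allwicher}. In our case we use $\Tr(e_\mu^\dagger e_\nu)=2\delta_{\mu\nu}$ and $\sum_\mu e_\mu e_\nu^\dagger e_\mu=-2e_\nu$. For a colour singlet $X=x\,e_\nu$ we find
\begin{equation}
x\mapsto3(y^2+\tilde y^2)\,x+(6-2)\,y\tilde y\,x^* ,
\end{equation}
with eigenvalues $3(y^2+\tilde y^2)\pm4y\tilde y$. For a colour octet the traces vanish, and the eigenvalues are $\pm2y\tilde y$. The channel $Q_LQ_L\to Q_RQ_R$ is described by $X\mapsto\sum_iY_iX^*Y_i^T=y\tilde y\sum_\mu e_\mu X^*e_\mu^T$, whose norm is at most $4|y\tilde y|$. The largest of these eigenvalues gives eq.~\eqref{eq:unity}.

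\section{Maximum of the bidoublet quartic term}
\label{app:max}

\noindent$(a)$ \emph{The bound.} By eqs.~\eqref{eq:unitc} and~\eqref{eq:bfb}, we can write $6c_{a,b}=U\cos^2\psi_{a,b}$ with $\psi_{a,b}\in[0,\pi/2]$. Let $S=\sin\psi_a\sin\psi_b$ and $C=\cos\psi_a\cos\psi_b$. The remaining two conditions are $4c+2d\le US$ and $c+2d\ge-UC/6$. Their difference gives $c\le U(S/3+C/18)$. With $\zeta=\omega_+/\omega_-\ge1$, eq.~\eqref{eq:Lambda} becomes
\begin{equation}
\Lambda\le\frac U6\,\kappa_1^4\,\omega_+\omega_-\,f,\qquad
f=\zeta\cos^2\psi_a+\zeta^{-1}\cos^2\psi_b+4S+\tfrac23C .
\label{eq:f}
\end{equation}
For any $\xi,t>0$,
\begin{equation}
2S\le\xi\sin^2\psi_a+\xi^{-1}\sin^2\psi_b,\qquad 2C\le t\cos^2\psi_a+t^{-1}\cos^2\psi_b ,
\label{eq:amgm}
\end{equation}
and therefore
\begin{equation}
f\le\max\Big\{\zeta+\frac t3,\ 2\xi\Big\}+\max\Big\{\frac1\zeta+\frac1{3t},\ \frac2\xi\Big\}.
\label{eq:dual}
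\end{equation}
Define
\begin{equation}
\zeta_2=\frac{13+4\sqrt{10}}3,\qquad \nu_\pm=1+\frac{\zeta_2^{\pm1}}3=\frac{22\pm4\sqrt{10}}9,\qquad \zeta_1=\frac{\nu_+}2 .
\end{equation}
These obey $\zeta_2+\zeta_2^{-1}=26/3$ and $\nu_+\nu_-=4$. The values $\zeta=\zeta_{1,2}$ correspond to $r=r_{1,2}$.

\noindent\textbf{Case 1:} $1\le\zeta\le\zeta_1$. Take $\xi=1$ and $t=3(2-\zeta)$. The first maximum is $2$. The function $1/\zeta+1/[9(2-\zeta)]$ is convex, and takes the values $10/9$ and $2$ at the ends of the interval, so the second maximum is also $2$. Thus $f\le4$, with equality at $\psi_a=\psi_b=\pi/2$.

\noindent\textbf{Case 2:} $\zeta_1\le\zeta\le\zeta_2$. Take $\xi=\zeta/\zeta_1\ge1$ and $t=\zeta/\zeta_2\le1$. The two entries of each maximum coincide, and $f\le\nu_-\zeta+\nu_+/\zeta$. Equality holds when $\sin\psi_b=\xi\sin\psi_a$ and $\cos\psi_b=t\cos\psi_a$. These equations are solved by $\cos^2\psi_a=(\xi^2-1)/(\xi^2-t^2)$, which lies in $[0,1]$.

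\noindent\textbf{Case 3:} $\zeta\ge\zeta_2$. Take $t=1$ and $2\xi=\zeta+1/3$. The inequality $2/\xi\le1/\zeta+1/3$ is equivalent to $\zeta+1/\zeta\ge26/3$, which holds. Thus $f\le\zeta+1/\zeta+2/3$, with equality at $\psi_a=\psi_b=0$.

Multiplying by $\omega_+\omega_-$, we obtain in the three cases
\begin{equation}
G^2=4\omega_+\omega_-,\qquad G^2=\nu_-\omega_+^2+\nu_+\omega_-^2,\qquad G^2=\omega_+^2+\omega_-^2+\tfrac23\omega_+\omega_- ,
\end{equation}
which is eq.~\eqref{eq:G}.

To check eq.~\eqref{eq:Grange}, note that $\omega_++\omega_-=1+r^2$. The ratio $G^2/(1+r^2)^2$ is continuous. It decreases from $1$ on the first branch and increases to $1$ on the third. On the second it is a convex function of $\omega_+/(\omega_++\omega_-)$, and the Cauchy-Schwarz inequality bounds it from below by $(\nu_+^{-1}+\nu_-^{-1})^{-1}=9/11$.

\medskip
\noindent$(b)$ \emph{The extremal couplings.} With the optimal angles found above, $V_\Phi^{\rm ext}$ is defined by
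\begin{equation}
c_{a,b}=\frac U6\cos^2\psi_{a,b},\qquad c=U\Big(\frac S3+\frac C{18}\Big),\qquad d=-U\Big(\frac S6+\frac C9\Big).
\label{eq:ext}
\end{equation}
These saturate eq.~\eqref{eq:Lmax}. They satisfy $c+2d=-\sqrt{c_ac_b}$, so that
\begin{equation}
V_\Phi^{\rm ext}=\tfrac14\big(\sqrt{c_a}\,\va^2-\sqrt{c_b}\,\vb^2\big)^2+|d|\,\big[\va^2\vb^2-(\va\cdot\vb)^2\big]\ge0 .
\end{equation}
Since $S+C=\cos(\psi_a-\psi_b)\le1$, we have $0\le c_{a,b}\le U/6$, $0\le c\le U/3$ and $|d|\le U/6$. The matrix~\eqref{eq:block} has eigenvalues $U$ and $U(\cos^2\psi_a+\cos^2\psi_b-1)$. The first matrix in eq.~\eqref{eq:twoblocks} has norm at most $2U/3$. Finally,
\begin{equation}
2c+10d=-U(S+C),\qquad 2c-2d=U\Big(S+\frac C3\Big),\qquad 2c+2d=U\Big(\frac S3-\frac C9\Big).
\end{equation}
All $\Phi\Phi$ eigenvalues therefore lie in $[-U,U]$.

\section{Vacuum and spectrum of the explicit potentials}
\label{app:family}

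Here we prove the sufficiency statement of sec.~\ref{sec:region}. We assume eq.~\eqref{eq:inner} and $v_R\ge20$\,TeV. In particular $r<0.64$ and $v^2/\kappa_+^2<5.68$. We let $\lambda_1$ or $\eta$ vary over the range in which
\begin{equation}
\lambda_hv^4\le\Lambda\le1.02\,\lambda_hv^4<0.1325\,v^4 .
\label{eq:range}
\end{equation}

\medskip
\noindent$(a)$ \emph{Unitarity.} The quark channels satisfy eq.~\eqref{eq:unit} because $k^2\le K_Y$.

In case (i), $\lambda_1=\Lambda/\kappa_+^4<0.53$ and $\alpha<4.86$. The part of the matrix~\eqref{eq:singlet} which is independent of $\alpha$ has norm $\max(10\lambda_1,5.4)=5.4$. The rest has norm $2\alpha(1+6r^2+r^4)^{1/2}<18.6$. The sum is below $8\pi$. All other eigenvalues in Appendix~\ref{app:scatter} are smaller than $9$ in modulus.

In case (ii) the $\Phi$ and $\chi$ channels decouple. We have $\eta=(\Lambda/\lambda_hv^4)(k^2/K_h)^2\le1.02\times0.99^2<1$, so the $\Phi\Phi$ channels are covered by Appendix~\ref{app:max}. Since $\rho_{12}<0.6\,(2+r^2)$, the largest $\chi\chi$ eigenvalue is $10\rho_1+4\rho_{12}<9$.

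\medskip
\noindent$(b)$ \emph{The global minimum.} In case (i), $W=\lambda_1(T-\kappa_+^2/2)^2$, and $V$ is a sum of squares. In case (ii), $W$ can be negative, and we show that the second term of eq.~\eqref{eq:family} compensates for it. Let $\hat\va=\va/\bar a$, $\hat\vb=\vb/\bar b$ and
\begin{equation}
\tau=\tfrac12(\hat\va^2+\hat\vb^2),\qquad \delta=\tfrac12(\hat\va^2-\hat\vb^2)+i\,\hat\va\cdot\hat\vb .
\end{equation}
Then $\|\Theta\|^2=\theta_0^2\tau/2$ and $\det\Theta=\theta_0^2\delta/4$. At $\Phi=0$ we have $W=\Lambda/4>0$, so we may assume $\tau>0$.

The matrix $\chi_L\chi_R^\dagger$ has a null vector. Applying $\chi_L\chi_R^\dagger-\gamma\tilde\Theta$ to it shows that the norm of this difference is at least $\gamma$ times the smaller singular value of $\tilde\Theta$. That singular value is at least $|\det\Theta|/\|\Theta\|$. Hence, for all $\chi_{L,R}$,
\begin{equation}
4V\ge\frac{E\,|\delta|^2}{2\tau}+4W,\qquad E=\rho_{12}v_L^2v_R^2=0.6\,v^2v_R^2>128\,\Lambda .
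\label{eq:Vlow}
\end{equation}
With $x_\pm=\tau-1\pm\re\delta$,
\begin{equation}
4W=C_ax_+^2+C_bx_-^2+2C_cx_+x_--2\big(C_c+\sqrt{C_aC_b}\big)(\im\delta)^2 .
\end{equation}
The coefficients $C_a=c_a\bar a^4$, $C_b=c_b\bar b^4$ and $C_c=c\,\bar a^2\bar b^2$ are non-negative, and $C_a+C_b+2C_c=\Lambda$. The last term is thus at least $-\Lambda(\im\delta)^2$. Three cases cover all fields.
\begin{itemize}
\item If $\tau\le4$, we use $x_+x_-\ge-(\re\delta)^2$ to get $4W\ge-\Lambda|\delta|^2$. Then $4V\ge(E/8-\Lambda)|\delta|^2\ge0$.
\item If $\tau>4$ and $|\delta|\le\tau/4$, then $x_\pm\ge\tau/2$. Hence $4W\ge\Lambda(\tau^2/4-\tau^2/16)>0$.
\item If $|\delta|>\tau/4$, we use $V_\Phi\ge0$ and $\hat\va^2,\hat\vb^2\le2\tau$ to get
\begin{equation}
4W=4V_\Phi-2(C_a+C_c)\hat\va^2-2(C_b+C_c)\hat\vb^2+\Lambda\ge-4\Lambda\tau .
\end{equation}
Then $4V\ge(E/32-4\Lambda)\,\tau>0$.
\end{itemize}
Thus $V\ge0$ everywhere, including the charge-breaking and CP-violating directions, and $V=0$ at the point~\eqref{eq:vev}.

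\medskip
\noindent$(c)$ \emph{The masses.} Write $M^2=M_0^2+W''$, where $M_0^2$ comes from the first three terms of eq.~\eqref{eq:family}. For a displacement $z$ from the vacuum,
\begin{equation}
z^TM_0^2z=2\rho_1(v_Lz_L+v_Rz_R)^2+\rho_{12}\big(v_Rz_L+v_Lz_R-\sqrt2\,\gamma\,\theta_1(z)\big)^2+\bar n\,\theta_2(z)^2 ,
\label{eq:M0}
\end{equation}
where $\bar n=2\rho_{12}\gamma^2+\alpha(v_L^2+v_R^2)/2$. In both cases of eq.~\eqref{eq:cases},
\begin{equation}
(1-r^2)^2\,\bar n\ge0.6\,k^2v_R^2,\qquad 2\rho_1=0.6,\qquad \rho_{12}\ge0.6 .
\label{eq:nbar}
\end{equation}
The vector $u$ of eq.~\eqref{eq:u} is a null vector of $M_0^2$. Given $z\perp u$, subtract a multiple of $u$ to obtain $z'$ with $\theta_1(z')=0$. Then $|z'|\ge|z|$, and $z_1'^2+z_2'^2=\theta_2(z')^2(1+r^2)/(1-r^2)^2$. Eqs.~\eqref{eq:M0} and~\eqref{eq:nbar} give
\begin{equation}
z^TM_0^2z=z'^TM_0^2z'\ge\bar M^2|z|^2,\qquad \bar M^2=0.6\,(v_R-v)^2>3860\,v^2 .
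\end{equation}

The matrix $W''$ acts only on $(z_1,z_2)$. In the orthonormal coordinates $(z_1\pm z_2)/\sqrt2$ it is
\begin{equation}
W''=2\begin{pmatrix}c_a\bar a^2&c\,\bar a\bar b\\c\,\bar a\bar b&c_b\bar b^2\end{pmatrix}.
\end{equation}
Its operator norm $\Delta$ is at most $2\kappa_+^2\max(c_a,c_b,c)$. This equals $2\Lambda/\kappa_+^2$ in case (i). In case (ii) it is at most $2\eta U\kappa_+^2/3\le44\Lambda/(9\kappa_+^2)$, by eq.~\eqref{eq:Grange}. In either case
\begin{equation}
\Delta\le5\Lambda/\kappa_+^2<3.8\,v^2 .
\label{eq:Delta}
\end{equation}
The three heavy eigenvalues of $M^2$ therefore exceed $\bar M^2-\Delta>(15.2\,{\rm TeV})^2$. The CP-odd and charged scalars are the $SU(2)_L$ partners of two of these states, and have the same squared masses at order $v_R^2$. The value of $M_F$ was found in sec.~\ref{sec:fcni}.

Now decompose $M^2$ along $\hat u=u/|u|$ and its orthogonal complement. The first diagonal entry is $2\Lambda/|u|^2\le\Delta$. The off-diagonal block has norm at most $\Delta$, and the remaining block is at least $\bar M^2-\Delta$. Eliminating the complement from the eigenvalue equation shows that the smallest eigenvalue $m^2$, and the angle $\vartheta$ between its eigenvector and $u$, obey
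\begin{equation}
\frac{2\Lambda}{|u|^2}-\frac{\Delta^2}{\bar M^2-2\Delta}\le m^2\le\frac{2\Lambda}{|u|^2},\qquad
\tan\vartheta\le\frac{\Delta}{\bar M^2-2\Delta}<10^{-3}.
\label{eq:pert}
\end{equation}
Here $v^2\le|u|^2<1.0005\,v^2$ and $\Delta^2/(\bar M^2-2\Delta)<0.015\,m_h^2$. So $m^2\le m_h^2$ at the lower end of the range~\eqref{eq:range}, and $m^2>m_h^2$ at the upper end. By continuity, some $\Lambda$ in the range gives $m^2=m_h^2$.

Both corrections to $m^2=2\Lambda/v^2$ vanish as $v_R\to\infty$. In that limit the factor $1.02$, and with it the factor $0.99$ in eq.~\eqref{eq:inner}, can be taken arbitrarily close to one.

\medskip
\noindent$(d)$ \emph{The couplings.} By eq.~\eqref{eq:pert}, $\delta h=h-\hat u$ is of order $v^2/v_R^2$ and $|\delta h|<10^{-3}$. Eq.~\eqref{eq:kV} then gives $\kappa_{W,Z}=1+\mathcal O(v^2/v_R^2)$.

For the quark couplings, $v\,\theta_1(\hat u)/\theta_0=v/|u|$, and eq.~\eqref{eq:KY} implies $v/\theta_0=k/(1-r^2)<3$. Hence
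\begin{equation}
\Big|\frac{v\,\theta_1(h)}{\theta_0}-1\Big|<2.5\times10^{-4}+3\sqrt{1+r^2}\,|\delta h|<0.004 .
\end{equation}
To bound $\theta_2(h)$, contract $M^2h=m_h^2h$ with $\ell=(r,1,0,0)/(1-r^2)$. This vector has $\theta_1(\ell)=0$ and $\theta_2(\ell)=1$, so $\bar n\,\theta_2(h)=\ell^T(m_h^2-W'')h$. Eqs.~\eqref{eq:nbar} and~\eqref{eq:Delta} give
\begin{equation}
\frac{v\,|\theta_2(h)|}{\theta_0}\le\frac{\kappa_+}{v}\,\frac{m_h^2+5\Lambda/\kappa_+^2}{0.6\,v_R^2}<\frac{1.85\,v^2}{0.6\,v_R^2}<5\times10^{-4}.
\end{equation}
Inserting these in eq.~\eqref{eq:kf}, with $m_t/m_b<42$, gives $|\kappa_t-1|<0.005$ and $|\kappa_b-1|<0.03$.

For the self-coupling we return to the curve~\eqref{eq:curve}. On it the first three terms of eq.~\eqref{eq:family} vanish together with their gradients, so $V=\Lambda(t^2-1)^2/4$ and $\nabla V=\nabla W$. The second derivative $\ddot z$ of the curve is of order $v^2/v_R$ and has only $L$ and $R$ components. Hence $W''\ddot z=0$ and $\ddot z^TM^2u=0$. Differentiating $V$ three times, and $\delta h\cdot\nabla V$ twice, at $t=1$ gives
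\begin{equation}
V'''(u,u,u)=6\Lambda,\qquad V'''(u,u,\delta h)=W'''(u,u,\delta h)-m_h^2\,\ddot z\cdot h .
\end{equation}
We have $W'''=\mathcal O(v)$ and $V'''=\mathcal O(v_R)$. Also $\ddot z\cdot h=\mathcal O(v^3/v_R^2)$, because $\ddot z_L=\mathcal O(v^3/v_R^2)$ and $h_R=\mathcal O(v/v_R)$. The coefficient of $h^3$ in the potential is therefore
\begin{equation}
\tfrac16V'''(h,h,h)=\frac{\Lambda}{|u|^3}+\mathcal O\Big(\frac{v^3}{v_R^2}\Big)=\frac{m_h^2}{2v}\Big[1+\mathcal O\Big(\frac{v^2}{v_R^2}\Big)\Big],
\end{equation}
so that $\kappa_h=1+\mathcal O(v^2/v_R^2)$. This completes the proof.

\end{document}
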